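\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}

\title[The center of the REA via a row determinant]{The center of the reflection equation algebra via a shifted row determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan and White wrote free generators $c_1,\ldots,c_N$ of the center of the reflection equation algebra (REA) as sums over permutations, weighted by length and exceedance, and showed that they are the coefficients of a quantum Cayley--Hamilton identity. We give a short proof of their theorem. The $c_k$ are the coefficients of one row determinant with shifted diagonal, and this determinant is a single coordinate of a $q$-alternating tensor. Centrality and the Cayley--Hamilton identity then follow from braid relations, and generation of the center from a comparison of leading terms. The only fact about the REA that we quote is its PBW theorem.
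\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For an $N\times N$ matrix $A$ with commuting entries, the sum of the principal minors of a given size is, up to sign, a coefficient of $\det(A-t)$. There is no need to study these sums one at a time. Their invariance under conjugation and the Cayley--Hamilton theorem both come from one identity,
\begin{equation}\label{eq:classical}
(A-t)^{\ot N}\,\eps=\eps\,\det(A-t),
\end{equation}
where $\eps$ spans the top exterior power of $\CC^N$.

The \emph{reflection equation algebra} (REA) $\OO=\mathcal{O}_q(Mat_N)$ is a deformation of the algebra of polynomial functions on $N\times N$ matrices, equivariant for the quantum group $U_q(\mathfrak{gl}_N)$. It is generated by the entries of a matrix $A=(a^i_j)$, subject to the relations \eqref{eq:RE} below. Jordan and White \cite{JW} found the analogues in $\OO$ of the sums of principal minors, answering a question of Kolb and Stokman. Their proof computes these sums by transport from a second algebra, through a long induction in which the correction terms cancel only between different minors.

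We show that a $q$-analogue of \eqref{eq:classical} produces their formulas directly, for all sizes at once. Here each correction term vanishes by itself, because it is a coordinate of an alternating tensor with a repeated index.

\subsection{Statement of results}
We work over $\CC$ and fix $q\in\CC^\times$. Put $[N]=\{1,\ldots,N\}$. For $\sigma\in S_N$, let $\ell(\sigma)$ be the number of inversions, and let $e(\sigma)=\#\{i:\sigma(i)>i\}$ be the exceedance. For $I=\{i_1<\cdots<i_k\}\subseteq[N]$, put $\wt(I)=i_1+\cdots+i_k$, and let $\Sym(I)\subseteq S_N$ be the pointwise stabilizer of $[N]\setminus I$. Set $c_0=1$ and
\[
c_k=\sum_{|I|=k}q^{-2\wt(I)}\sum_{\sigma\in\Sym(I)}(-q)^{\ell(\sigma)}q^{e(\sigma)}\,a^{i_1}_{\sigma(i_1)}\cdots a^{i_k}_{\sigma(i_k)}\qquad(1\le k\le N).
\]

\begin{Theorem}[Jordan--White; see Corollaries \ref{cor:central}, \ref{cor:CH} and \ref{cor:generate}]\label{thm:main}
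The elements $c_1,\ldots,c_N$ are central in $\OO$ and algebraically independent, and
\begin{equation}\label{eq:CH}
\sum_{k=0}^N(-q^2)^{N-k}c_{N-k}\,A^k=0 .
\end{equation}
If $q$ is not a root of unity, they freely generate the center of $\OO$.
\end{Theorem}

The proof concerns a single polynomial in a central variable $t$, the \emph{shifted row determinant}
\begin{equation}\label{eq:D}
D(t)=\sum_{\sigma\in S_N}(-q)^{\ell(\sigma)}q^{e(\sigma)}\,b^1_{\sigma(1)}\cdots b^N_{\sigma(N)},
\qquad b^i_j=a^i_j-\delta_{ij}\,q^{2i-2}t .
\end{equation}
To expand it, choose the set $I$ of rows that contribute a generator. The other rows contribute their shifts, which forces $\sigma\in\Sym(I)$. For $|I|=k$ the product of these shifts is $(-t)^{N-k}q^{N(N-1)+2k-2\wt(I)}$. Hence
\begin{equation}\label{eq:expand}
D(t)=(-1)^Nq^{N(N-1)}\sum_{k=0}^N(-q^2)^k\,c_k\,t^{N-k}.
\end{equation}
This accounts for the factor $q^{-2\wt(I)}$ in $c_k$, and for the fact that lengths are measured in $S_N$.

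\begin{Example}
For $N=2$ we have
\[
D(t)=(a^1_1-t)(a^2_2-q^2t)-q^2a^1_2a^2_1=q^2\,(t^2-q^2c_1t+q^4c_2),
\]
with $c_1=q^{-2}a^1_1+q^{-4}a^2_2$ and $c_2=q^{-6}(a^1_1a^2_2-q^2a^1_2a^2_1)$.
\end{Example}

\begin{Remark}
The condition on $q$ in the last assertion cannot be dropped; see Remark \ref{rem:root}. The case of an indeterminate $q$ is covered by taking $q$ transcendental, since everything is defined over $\mathbb{Q}(q)$ and forming the center commutes with field extensions.
\end{Remark}

\subsection{Relations to other works}
The proof in \cite{JW} starts from Reshetikhin's quantum traces of exterior powers, which generate the center by a theorem quoted from \cite{B}. It identifies them with twists of the coinvariants found in the FRT algebra by Domokos and Lenagan \cite{DL03}, and computes the twists by induction over ``expansion cliques''. It then proves a Newton identity in order to import \eqref{eq:CH} from \cite{GPS}. We use none of these steps, and do not reprove the intermediate results. We know of no other proof of the explicit formula. Flor\'e \cite{F} quotes it and gives Cauchy--Binet formulas for the same elements in a larger algebra. He also observes that the weights resemble the diagonal shifts in the Capelli identity, an analogy that \eqref{eq:D} bears out.

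The closest antecedent of our argument is the work of Pyatov and Saponov \cite{PS} and of Gurevich, Pyatov and Saponov \cite{GPS}, which followed that of Nazarov and Tarasov \cite{NT}; see also \cite{I}. They define a characteristic polynomial by applying a product of $R$-matrices and shifted copies of $A$ to the $q$-alternating tensor. Lemma \ref{lem:alt} and the deduction of Corollary \ref{cor:CH} are versions of their arguments, and we include full proofs. The operator used in Corollary \ref{cor:central} is the usual Jucys--Murphy element of the braid group of type $B$. Our main addition is Lemma \ref{lem:cycle}. With a suitable arrangement of the product, it evaluates one coordinate without reordering any generators, and the result is \eqref{eq:D}.

For generation of the center, we give $a^i_j$ the height $ij$, as Domokos and Lenagan do in their proof of the PBW theorem \cite[Section 3]{DL05}. Lemma \ref{lem:gr} is their observation, with the powers of $q$ made explicit. Studying a center through a $q$-commutative degeneration is also a known method; see \cite{DP}, and \cite{JZ} for the FRT algebra. Here it takes the place of Harish-Chandra theory, on which the recent treatment of the super case in \cite{LLZ} relies.

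\subsection{Outline of paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:det} proves the $q$-analogue of \eqref{eq:classical}, and Section \ref{sec:CH} deduces centrality and \eqref{eq:CH}. Section \ref{sec:center} proves independence and generation. Only that section uses the PBW theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{The reflection equation algebra}
Let $V=\CC^N$, with basis $v_1,\ldots,v_N$ and matrix units $e_{ij}$, and let $\tau$ be the flip of $V\ot V$. Put $\lambda=q-q^{-1}$, and let $\theta(x)$ be $1$ for $x>0$ and $0$ otherwise. Upper indices label rows. As in \cite{JW}, let
\[
R=\sum_{i,j}q^{\delta_{ij}}e_{ii}\ot e_{jj}+\lambda\sum_{i>j}e_{ij}\ot e_{ji},\qquad R_{21}=\tau R\tau .
\]

\begin{Definition}
The algebra $\OO$ is generated by the entries of $A=\sum a^i_j\,e_{ij}$, subject to
\begin{equation}\label{eq:RE}
R_{21}A_1RA_2=A_2R_{21}A_1R,\qquad\text{where } A_1=A\ot1,\quad A_2=1\ot A .
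\end{equation}
It is graded by giving each generator degree one.
\end{Definition}

\begin{Proposition}[{PBW theorem, \cite[Proposition 3.1(ii)]{DL05}}]\label{prp:PBW}
For every $q\in\CC^\times$ and every total order on the $a^i_j$, the ordered monomials form a basis of $\OO$.
\end{Proposition}

\subsection{Braid operators}
The matrix $T=R\tau$ has entries
\begin{equation}\label{eq:T}
T^{ij}_{kl}=q^{\delta_{ij}}\delta_{il}\delta_{jk}+\lambda\,\theta(i-j)\,\delta_{ik}\delta_{jl}.
\end{equation}
It is the standard solution of the braid relation and of the Hecke relation $(T-q)(T+q^{-1})=0$; in particular it is invertible. Since $RA_2R_{21}=TA_1T$, conjugating \eqref{eq:RE} by $\tau$ gives
\begin{equation}\label{eq:REbraid}
TA_1TA_1=A_1TA_1T .
\end{equation}

Let $W_n=V^{\ot n}\ot\OO[t]$. We view $w\in W_n$ as a column vector with coordinates $w^{i_1,\ldots,i_n}\in\OO[t]$. Matrices over $\OO[t]$ act from the left, and so commute with right multiplication by $\OO[t]$. Let $A_1$ act in slot $1$, and let $T_j$ be $T$ acting in slots $j,j+1$. Then $A_1$ commutes with $T_j$ for $j\ge2$. Displaying only slots $j,j+1$, we have
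\begin{equation}\label{eq:Tw}
(T_jw)^{\ldots p,r\ldots}=q^{\delta_{pr}}\,w^{\ldots r,p\ldots}+\lambda\,\theta(p-r)\,w^{\ldots p,r\ldots}.
\end{equation}
Put $\Gamma_k=T_1\cdots T_{k-1}$ and $\Gamma'_k=T_{k-1}\cdots T_1$, with $\Gamma_1=1$. The braid relations give
\begin{equation}\label{eq:shift}
\Gamma_kT_j=T_{j+1}\Gamma_k,\qquad \Gamma'_kT_{j+1}=T_j\Gamma'_k\qquad(1\le j\le k-2).
\end{equation}

\subsection{Alternating tensors}
Call $w\in W_n$ \emph{$j$-alternating} if it lies in the image of $T_j-q$. By \eqref{eq:Tw}, this is equivalent to the conditions
\[
w^{\ldots p,p\ldots}=0,\qquad w^{\ldots p,r\ldots}=-q\,w^{\ldots r,p\ldots}\quad(p<r)
\]
in slots $j,j+1$. Call $w$ \emph{alternating in slots $k,\ldots,l$} if it is $j$-alternating for $k\le j<l$. Three facts follow at once from these descriptions.
\begin{enumerate}
\item[(A1)] If $XT_i=T_jX$, then $X$ sends $i$-alternating tensors to $j$-alternating tensors.
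\item[(A2)] If $w$ is alternating in slots $k,\ldots,l$, then every coordinate of $w$ with a repeated index in those slots is zero.
\item[(A3)] The tensors in $W_N$ that are alternating in all slots are the $\eps f$ with $f\in\OO[t]$, where
\[
\eps=\sum_{\sigma\in S_N}(-q)^{\ell(\sigma)}\,v_{\sigma(N)}\ot\cdots\ot v_{\sigma(1)} .
\]
\end{enumerate}

\section{The shifted row determinant}\label{sec:det}

The following matrices take the place of the tensor powers of $A-t$.

\begin{Definition}
For $s\in\CC[t]$, put $F_0(s)=1$ and $F_k(s)=(A_1-s)\,\Gamma_k\,F_{k-1}(q^2s)$. Thus
\[
F_k(s)=(A_1-s)\,\Gamma_k\,(A_1-q^2s)\,\Gamma_{k-1}\cdots(A_1-q^{2k-2}s)\,\Gamma_1 ,
\]
and $F_k(s)$ acts only in the first $k$ slots.
\end{Definition}

\begin{Lemma}\label{lem:alt}
If $w$ is alternating in slots $1,\ldots,k$, then so is $F_k(s)w$.
\end{Lemma}

\begin{proof}
We use induction on $k$; there is nothing to prove for $k\le1$. For $2\le j<k$, the tensor $F_{k-1}(q^2s)w$ is $(j-1)$-alternating by induction. By \eqref{eq:shift} we have $(A_1-s)\Gamma_kT_{j-1}=T_j(A_1-s)\Gamma_k$, so $F_k(s)w$ is $j$-alternating by (A1).

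For $j=1$, put $G=(A_1-s)T_1(A_1-q^2s)$ and $U=T_2\cdots T_{k-1}\Gamma_{k-1}$, so that
\[
F_k(s)=G\,U\,F_{k-2}(q^4s).
\]
The last factor commutes with $T_{k-1}$, and \eqref{eq:shift} gives
\[
T_1U=\Gamma_k\Gamma_{k-1}=T_2\cdots T_{k-1}\Gamma_k=UT_{k-1}.
\]
Hence $UF_{k-2}(q^4s)w$ is $1$-alternating. Finally, $G$ preserves the image of $T_1-q$, because
\[
G\,(T_1-q)=(T_1-q)\bigl(A_1T_1A_1-sA_1(T_1-q)+q^2s^2T_1\bigr).
\]
In this identity the terms without $s$ agree by \eqref{eq:REbraid}, the terms linear in $s$ agree because $q^2T_1(T_1-q)=-q(T_1-q)$, and the quadratic terms are visibly equal.
\end{proof}

The next lemma is the source of the exceedance.

\begin{Lemma}\label{lem:cycle}
Let $i\in[N]$ and $k=N-i+1$, and let $u\in W_N$ be alternating in slots $1,\ldots,k-1$. Then for every $p\in[N]$ and every string $J$ of $i-1$ indices,
\[
(\Gamma_ku)^{p,\,i+1,\ldots,N,\,J}=q^{\theta(p-i)}\,u^{i+1,\ldots,N,\,p,\,J}.
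\]
\end{Lemma}

\begin{proof}
Expand $T_1,\ldots,T_{k-1}$ in this order by \eqref{eq:Tw}. Taking the first term every time carries $p$ past $i+1,\ldots,N$. It produces a factor $q$ exactly when $p$ is one of these numbers, and so gives the right-hand side.

Suppose instead that we first take the second term when $p$ meets the index $r$. This requires $p>r$, and it leaves $p$ where it is. The index $r$ then meets $r+1,\ldots,N$ in turn. These are all larger than $r$, so only first terms occur from then on. The contribution is therefore a multiple of
\[
u^{i+1,\ldots,r-1,\,p,\,r+1,\ldots,N,\,r,\,J}.
\]
As $r<p\le N$, the index $p$ occurs twice in the first $k-1$ slots. This coordinate is zero by (A2).
\end{proof}

\begin{Theorem}\label{thm:det}
We have $F_N(t)\,\eps=\kappa\,\eps\,D(t)$, where $\kappa=(-q)^{-N(N-1)/2}$.
\end{Theorem}

\begin{proof}
For $0\le i\le N$ put $u_i=F_{N-i}(q^{2i}t)\,\eps$. Then $u_N=\eps$ and
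\[
u_{i-1}=(A_1-q^{2i-2}t)\,\Gamma_{N-i+1}\,u_i .
\]
By Lemma \ref{lem:alt}, $u_i$ is alternating in slots $1,\ldots,N-i$. So Lemma \ref{lem:cycle} gives
\[
u_{i-1}^{\,i,\,i+1,\ldots,N,\,J}=\sum_{p}q^{\theta(p-i)}\,b^i_p\;u_i^{\,i+1,\ldots,N,\,p,\,J}.
\]
Applying this for $i=1,\ldots,N$, we obtain
\[
u_0^{1,\ldots,N}=\sum_{p_1,\ldots,p_N}q^{\#\{i\,:\,p_i>i\}}\;b^1_{p_1}\cdots b^N_{p_N}\;\eps^{p_N,\ldots,p_1}=D(t).
\]
By (A3), $u_0=\eps f$ for some $f\in\OO[t]$. Since $\eps^{1,\ldots,N}=\kappa^{-1}$, we get $f=\kappa D(t)$.
\end{proof}

\section{Centrality and the quantum Cayley--Hamilton identity}\label{sec:CH}

Both properties follow from Theorem \ref{thm:det}: the first by adding one tensor slot, and the second by looking at the leftmost factor of $F_N(t)$.

\begin{Corollary}\label{cor:central}
The elements $c_k$ are central.
\end{Corollary}

\begin{proof}
On $W_{N+1}$ consider
\[
Y=\Gamma'_{N+1}A_1\Gamma_{N+1}=T_N\cdots T_2\,(T_1A_1T_1)\,T_2\cdots T_N .
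\]
It commutes with $A_1$ by \eqref{eq:REbraid}, and with $T_1,\ldots,T_{N-1}$ by \eqref{eq:shift}. Hence it commutes with $F_N(t)$.

By \eqref{eq:shift} and (A1), the tensor $\Gamma_{N+1}(\eps\ot v_j)$ is alternating in slots $2,\ldots,N+1$. By (A3) it equals $v\ot\eps$ for some $v\in V$. Each $T_m$ is invertible and preserves the multiset of indices of a basis tensor, so $v=\alpha_jv_j$ with $\alpha_j\in\CC^\times$. In the same way $\Gamma'_{N+1}(v_i\ot\eps)=\beta_i\,\eps\ot v_i$ with $\beta_i\in\CC^\times$. Therefore
\[
Y(\eps\ot v_j)=\sum_i\alpha_j\beta_i\,(\eps\ot v_i)\,a^i_j .
\]
Now apply $F_N(t)Y=YF_N(t)$ to $\eps\ot v_j$, and compare coefficients of $\eps\ot v_i$ using Theorem \ref{thm:det}. This gives $D(t)\,a^i_j=a^i_j\,D(t)$, and \eqref{eq:expand} finishes the proof.
\end{proof}

\begin{Corollary}\label{cor:CH}
The identity \eqref{eq:CH} holds.
\end{Corollary}

\begin{proof}
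By Theorem \ref{thm:det}, $\eps D(t)=(A_1-t)w$ for some $w\in W_N$. Write $D(t)=\sum d_mt^m$ and $w=\sum w_mt^m$, with $w_{-1}=0$. Then $\eps d_m=A_1w_m-w_{m-1}$. Multiply on the left by $A_1^m$ and sum over $m$. The right side telescopes to zero, so the matrix $B=\sum A^md_m$, acting in slot $1$, annihilates $\eps$.

If $J$ is an ordering of $[N]\setminus\{j\}$, the coordinate $(i,J)$ of this equation reads $B^i_j\,\eps^{j,J}=0$. Hence $B=0$. By \eqref{eq:expand} and Corollary \ref{cor:central}, this is \eqref{eq:CH}.
\end{proof}

\section{Generation of the center}\label{sec:center}

We pass to an algebra whose generators commute up to powers of $q$. There each $c_k$ becomes a monomial, and the center can be computed by hand.

\subsection{Leading terms}
The \emph{height} of a word $a^{i_1}_{j_1}\cdots a^{i_d}_{j_d}$ is $i_1j_1+\cdots+i_dj_d$. Let $\OO^{\ge h}$ be the span of the words of height at least $h$, and let
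\[
Q=\bigoplus_{h\ge0}\OO^{\ge h}/\OO^{\ge h+1}
\]
be the associated graded algebra. It is generated by the classes $x^i_j$ of the $a^i_j$ in height $ij$. A word of degree $d$ has height at most $dN^2$, so $Q$ and $\OO$ have the same dimension in each degree.

For $0\ne f\in\OO$, let $h(f)$ be the largest $h$ with $f\in\OO^{\ge h}$, and let the \emph{leading term} $\ini(f)\in Q$ be the class of $f$ in that height. We have $\ini(fg)=\ini(f)\ini(g)$ whenever the right side is nonzero. If $f$ is central in $\OO$, then $\ini(f)$ is central in $Q$.

\begin{Lemma}\label{lem:gr}
In $Q$ we have
\begin{equation}\label{eq:qcomm}
x^j_l\,x^i_k=q^{\,\delta_{jk}-\delta_{il}+\delta_{kl}\sgn(j-i)-\delta_{ij}\sgn(l-k)}\;x^i_k\,x^j_l .
\end{equation}
The lexicographically ordered monomials $x^\mu=\prod(x^i_j)^{\mu_{ij}}$, where $\mu$ runs over the $N\times N$ matrices of non-negative integers, form a basis of $Q$.
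\end{Lemma}

\begin{proof}
By \eqref{eq:T}, the matrix $M=A_1TA_1$ has entries
\[
M^{ij}_{kl}=q^{\delta_{jl}}\,a^i_l\,a^j_k+\lambda\,\delta_{jl}\sum_{p>j}a^i_p\,a^p_k .
\]
The first word has height $il+jk$, and any others have greater height. The exponent in \eqref{eq:qcomm} changes sign when the two generators are exchanged, so we may assume that $i<j$, or that $i=j$ and $k<l$. The relation $TM=MT$ then gives
\begin{equation}\label{eq:TM}
q^{\delta_{ij}}M^{ji}_{kl}-q^{\delta_{kl}}M^{ij}_{lk}=\lambda\,\theta(k-l)\,M^{ij}_{kl}.
\end{equation}
The right side is zero unless $k>l$, in which case $i<j$ and $il+jk>ik+jl$. So in height $ik+jl$ we get $q^{\delta_{ij}+\delta_{il}}x^j_lx^i_k=q^{\delta_{kl}+\delta_{jk}}x^i_kx^j_l$, which is \eqref{eq:qcomm}.

It follows that the $x^\mu$ span $Q$. By Proposition \ref{prp:PBW}, their number in each degree equals the dimension of $Q$ in that degree.
\end{proof}

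\subsection{Antidiagonal monomials}
For $k\in[N]$, put $m_k=x^1_k\,x^2_{k-1}\cdots x^k_1$.

\begin{Lemma}\label{lem:lead}
The leading term of $c_k$ is a nonzero multiple of $m_k$.
\end{Lemma}

\begin{proof}
The word indexed by $(I,\sigma)$ has height $\sum_{i\in I}i\,\sigma(i)$. For fixed $I$, the rearrangement inequality shows that this is smallest exactly when $\sigma$ reverses the order of $I$. The resulting value $\sum_r i_r\,i_{k+1-r}$ is smallest exactly when $I=[k]$.
\end{proof}

\begin{Lemma}\label{lem:centerQ}
If $q$ is not a root of unity, every central element of $Q$ is a linear combination of the products $m_1^{\nu_1}\cdots m_N^{\nu_N}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:qcomm} we have $x^\mu x^i_k=q^{E(i,k)}x^i_kx^\mu$, where, with $g_i=\sum_j(\mu_{ij}+\mu_{ji})$,
\begin{align*}
E(i,k)&=\sum_l\mu_{kl}-\sum_j\mu_{ji}+\sum_j\sgn(j-i)\,\mu_{jk}-\sum_l\sgn(l-k)\,\mu_{il}\\
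&=g_k-g_i-2\sum_{j<i}\mu_{jk}+2\sum_{l<k}\mu_{il}.
\end{align*}
As $\mu$ varies, the elements $x^i_kx^\mu$ are linearly independent. So if $x^\mu$ occurs in a central element, then $q^{E(i,k)}=1$, and hence $E(i,k)=0$, for all $i,k$. For $i,k<N$ this gives
\[
0=E(i+1,k+1)-E(i+1,k)-E(i,k+1)+E(i,k)=2(\mu_{i+1,k}-\mu_{i,k+1}).
\]
Thus $\mu$ is constant along antidiagonals, say $\mu_{ij}=\nu_{i+j-1}$. Then $g_i=2(\nu_i+\cdots+\nu_{i+N-1})$, and
\[
0=E(1,N)=2(\nu_{N+1}+\cdots+\nu_{2N-1}).
\]
The $\nu_r$ are non-negative, so $\nu_r=0$ for $r>N$. Hence $x^\mu$ is a multiple of $m_1^{\nu_1}\cdots m_N^{\nu_N}$.
\end{proof}

The following corollary completes the proof of Theorem \ref{thm:main}.

\begin{Corollary}\label{cor:generate}
The elements $c_1,\ldots,c_N$ are algebraically independent. If $q$ is not a root of unity, they generate the center of $\OO$.
\end{Corollary}

\begin{proof}
By Lemmas \ref{lem:gr} and \ref{lem:lead}, the leading term of $c_1^{\nu_1}\cdots c_N^{\nu_N}$ is a nonzero multiple of $m_1^{\nu_1}\cdots m_N^{\nu_N}$. The $m_k$ involve disjoint sets of generators, so these leading terms are linearly independent. Hence so are the products $c_1^{\nu_1}\cdots c_N^{\nu_N}$.

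Now let $q$ not be a root of unity. The center is graded, so it suffices to consider a nonzero central $z$ that is homogeneous of degree $d$. By Lemma \ref{lem:centerQ}, there is a polynomial $f$ in the $c_k$, homogeneous of degree $d$ in $\OO$, with $\ini(f)=\ini(z)$. Then $z-f$ is central, and either $z-f=0$ or $h(z-f)>h(z)$. Heights in degree $d$ are bounded, so repeating this step reaches zero.
\end{proof}

\begin{Remark}\label{rem:root}
For $j=l=N$, equation \eqref{eq:TM} reads $q^{2\delta_{iN}}a^N_Na^i_k=q^{2\delta_{kN}}a^i_ka^N_N$. So if $q^n=1$ with $n\ge1$, then $(a^N_N)^n$ is central. For $N\ge2$ it is not a polynomial in the $c_k$, because $x^N_N$ occurs in no $m_k$.
\end{Remark}

\end{document}
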